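\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Part}{\mathrm{Part}}
\newcommand{\Mark}{\mathrm{Mark}}
\newcommand{\cc}[1]{\ensuremath{\mathbf{#1}}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{Two Quantifiers Suffice for Addition and Divisibility,\\
with Tight Bounds for Parameter Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantifier alternation in Presburger arithmetic with divisibility, the logic behind parameter synthesis for one-counter automata. Its existential fragment is decidable. One alternation is known to be undecidable if there are enough variables to encode Hilbert's tenth problem. In this work (i) we prove that a relation is recursively enumerable if and only if it has a definition $\exists x\,\forall y\,\varphi$, where $x$ and $y$ are single variables and $\varphi$ is a Boolean combination of divisibilities between linear polynomials. This determines the expressive power and the degree of undecidability of every quantifier prefix with an alternation. On the decidable side, (ii) we show that the Bozga--Iosif--Lechner fragment, for which the known upper bound was \cc{co2NEXP}, is \cc{coNP}-complete. Finally, (iii) we give the exact complexity of the synthesis problems for one-counter automata whose parameters occur only in tests. The last two results close gaps left open by P\'erez and Raha.
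\end{abstract}

\section{Introduction}

Questions about programs with one counter tend to become questions about divisibility. In the following function, $x$ is a constant chosen by the programmer and $y\geq1$ is an input.

\begin{verbatim}
    def check(x, y):
        i = x
        while i > 0:
            i -= y
        assert i != 0 or y == 1 or y == x
\end{verbatim}

\noindent
For $x\geq2$, the assertion holds on all inputs exactly when $x$ is prime. To ask for a constant that makes such a program safe is to pose a \emph{parameter synthesis problem}. Here the problem is a sentence $\exists x\,\forall y\,\varphi$ of \emph{Presburger arithmetic with divisibility} (PAD).

Julia Robinson showed that PAD defines multiplication and is therefore undecidable~\cite{robinson}. Bel'tyukov~\cite{beltyukov} and Lipshitz~\cite{lipshitz78} proved that its existential fragment is decidable. That fragment captures reachability in one-counter automata with parameters~\cite{hkow}, and it is now known to be \cc{NEXP}-complete~\cite{low,bcp}. Synthesis quantifies existentially over parameters and universally over runs or inputs, so it calls for an alternation. This led Lechner~\cite{lechner}, and then P\'erez and Raha~\cite{pr}, to the one-alternation fragments of Bozga and Iosif~\cite{bi}.

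\subparagraph{Gaps in the literature.}
Unrestricted alternation is undecidable already for the prefix $\exists^*\forall$; see~\cite{lipshitz81,bi,cz}. The known argument defines squaring from $\lcm(x,x+1)=x^2+x$ and writes down a Diophantine equation. It spends variables on the unknowns and on the intermediate products, so it does not apply to short prefixes. We know of no earlier result for the prefix $\exists x\,\forall y$. For comparison, the classical normal form of Matiyasevich and Robinson~\cite{mr} defines every recursively enumerable (r.e.) set with the three quantifiers $\exists\exists\forall$, and it uses both multiplication and order.

P\'erez and Raha isolated a decidable one-alternation fragment, which they named after Bozga, Iosif and Lechner (BIL). Starchak~\cite{starchak} gives a related one. The complexity of BIL was left between \cc{coNP} and \cc{co2NEXP}~\cite{pr}. The same work gives upper bounds for synthesis with parametric tests and leaves their tightness open.

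\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & Upper bound in \cite{pr} & \multicolumn{2}{c|}{Theorem~\ref{thm:tests}}\\
 & (unary updates) & unary updates & binary updates\\
\hline
Reachability & $\cc{NP}^{\cc{NP}}$ & \cc{NL}-complete & \cc{coNP}-complete\\
Safety, B\"uchi, coB\"uchi & \cc{PSPACE} & \cc{NP}-complete & $\cc{NP}^{\cc{NP}}$-complete\\
LTL & \cc{EXPSPACE} & \cc{NEXP}-complete & \cc{NEXP}-complete\\
\hline
\end{tabular}
\caption{Complexity of synthesis when parameters occur only in tests}
\label{tab}
\end{table}

\subparagraph{Our contribution.}
In Section~\ref{sec:pad} we prove our main result: the prefix $\exists x\,\forall y$ defines every r.e.\ relation, even without the order predicate (Theorem~\ref{thm:main}). The proof does not use Hilbert's tenth problem. It follows that a prefix class of PAD is decidable if and only if it has no alternation, and that $\ell\geq 1$ alternations give exactly level $\ell$ of the arithmetical hierarchy, however few variables are used (Corollary~\ref{cor:prefix}). In Section~\ref{sec:bil} we show that BIL is \cc{coNP}-complete (Theorem~\ref{thm:bil}). In Section~\ref{sec:oca} we deduce that synthesis of one constant against one input is undecidable for flat one-counter automata (Corollary~\ref{cor:input}). There we also explain why the translation of general synthesis into BIL from~\cite{pr} cannot be correct; none of our results uses it. Section~\ref{sec:tests} establishes the bounds in Table~\ref{tab}.

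\section{Presburger Arithmetic with Divisibility}\label{sec:pad}

PAD is the first-order theory of $\langle\Z,0,1,+,<,\mid\rangle$, where $a\mid b$ means $b\in a\Z$. Its atoms are $f<g$ and $f\mid g$ for \emph{linear polynomials} $f,g$, which may have constant terms and whose integer coefficients are written in binary. A formula is \emph{pure} if it is a Boolean combination of atoms $f\mid g$. We write $v_p$ for the $p$-adic valuation on $\Q$, with $v_p(0)=\infty$.

\subsection{One alternation with two variables}

\begin{theorem}\label{thm:main}
A relation $R\subseteq\Z^k$ is recursively enumerable if and only if there is a pure formula $\varphi$ such that, for all $\vec n\in\Z^k$,
\[
  \vec n\in R\iff\exists x\,\forall y\;\varphi(\vec n,x,y).
\]
The formula can be computed from a machine that enumerates $R$. It also defines $R$ if $x$ and $y$ range over $\N$, or over the positive integers.
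\end{theorem}

The idea is to store a halting run of a counter machine in the divisors of two consecutive integers. The divisors of $x$ supply the codes of possible configurations, and the divisors of $x+1$ mark those which belong to the run. One universal variable can say that the marked set is closed under steps of the machine. As $x$ has finitely many divisors, the machine must then halt.

The machine sees only the exponents of finitely many primes in $x$, and we have no second variable with which to convert $\vec n$ into exponents. We therefore let $x$ contain prime powers which bound $\vec n$ and determine it modulo a large power of $3$. The valuation $v_3(x+1)$ lets us check these prime powers one at a time.

Coding configurations by prime powers goes back to Minsky~\cite{minsky} and Conway~\cite{conway}. Similar closure conditions are used for Presburger arithmetic with an \emph{uninterpreted} unary predicate~\cite{hvw}. Our marks adapt the moduli of G\"odel's $\beta$-function. The construction yields the following.

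\begin{proposition}\label{prop:formula}
Given an r.e.\ relation $R\subseteq\Z^k$, one can compute a pure formula $\varphi$ with these properties.
\begin{enumerate}
\item If $x\in\Z$ and $\varphi(\vec n,x,y)$ holds for all $y>0$, then $\vec n\in R$.
\item If $\vec n\in R$, then there is $x>0$ such that $\varphi(\vec n,x,y)$ holds for all $y\in\Z$.
\end{enumerate}
\end{proposition}

We first draw the consequences and then prove the proposition in the next three subsections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:formula} provides the definition over each of the three domains. Conversely, for given $\vec n$ and $x$, the truth of $\forall y\,\varphi$ is decidable~\cite{beltyukov,lipshitz78}. So every relation defined in this way is r.e.
\end{proof}

\begin{corollary}\label{cor:prefix}
Fix a quantifier prefix with $\ell\geq1$ alternations that begins with $\exists$. The PAD formulas with this prefix define exactly the $\Sigma^0_\ell$ relations, and the set of true sentences with this prefix is $\Sigma^0_\ell$-complete. For a prefix that begins with $\forall$, the same holds with $\Pi^0_\ell$. Both statements remain true without the order predicate.
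\end{corollary}

\begin{proof}
The innermost of the $\ell+1$ quantifier blocks is decidable, uniformly in the formula~\cite{beltyukov,lipshitz78}. This gives the upper bounds. Conversely, a $\Sigma^0_\ell$ relation is obtained by applying $\ell-1$ alternating quantifiers $\exists z_1\forall z_2\cdots$ to a relation $R$ which is r.e.\ if $\ell$ is odd and co-r.e.\ if $\ell$ is even. Theorem~\ref{thm:main} defines $R$ with the prefix $\exists x\forall y$ in the first case and $\forall x\exists y$ in the second. We obtain $\ell+1$ alternating quantifiers, which dummy variables pad to the given prefix. Substituting constants for the free variables gives hardness. Negation gives the claims for $\Pi^0_\ell$.
\end{proof}

In particular, one cannot decide whether a formula $\exists y\,\varphi(x,y)$, with $\varphi$ pure, holds for every integer $x$.

\subsection{Constructing the formula}

Call a prime \emph{admissible} if it is congruent to $1$ modulo $5$ and to $4$ modulo $9$. By Dirichlet's theorem there are infinitely many. For $j\geq1$, the residues modulo $3^j$ that are $1$ modulo $3$ form a cyclic group, and any integer that is $4$ modulo $9$ generates it. So each of these residues is a power of any given admissible prime.

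\subparagraph{The machine.}
Fix distinct admissible primes $\alpha,\beta_0,\dots,\beta_k$. For natural numbers $P,r,s_0,\dots,s_k$, put
\[
 a=\alpha^r,\qquad b_i=\beta_i^{s_i},\qquad j=v_3(Pb_0+1),
\]
and consider the following condition.
\begin{equation}\tag{H}\label{eq:H}
\begin{gathered}
a>1,\quad 3^j>6a,\quad\text{and there is }\vec n'\in R\text{ such that, for }1\leq i\leq k,\\
|n'_i|<a\quad\text{and}\quad b_i+3n'_i\equiv b_0\pmod{3^j}.
\end{gathered}
\end{equation}
The condition is r.e. Hence there is a deterministic counter machine $\M$ that halts if and only if \eqref{eq:H} holds, when started with $P,r,s_0,\dots,s_k$ in its first counters and $0$ in the others~\cite{minsky}. Each non-halting state $q$ has one instruction, of one of two kinds:
\begin{itemize}
\item increment the counter $c$ and go to $q'$;
\item if $c>0$, decrement $c$ and go to $q'$; otherwise go to $q''$.
\end{itemize}
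We assume that the counters holding $r,s_0,\dots,s_k$ are never incremented, since $\M$ can begin by moving their contents elsewhere. We also assume that every infinite run has infinitely many distinct configurations, since $\M$ can count its steps in an extra counter.

\subparagraph{Codes.}
Choose pairwise distinct admissible primes $\pi_c$ for the counters, $\sigma_q$ for the states, and one more prime $\tau$. The counters holding $r,s_0,\dots,s_k$ receive $\alpha,\beta_0,\dots,\beta_k$. Let $S$ be the set of all these primes. Now that $\M$ is fixed, we fix its first input to be
\[
 P=20\prod_{p\in S}p,\qquad\text{so that }P\equiv2\pmod3 .
\]
The \emph{code} of a configuration with state $q$ and counter values $(z_c)_c$ is $\sigma_q\prod_c\pi_c^{z_c}$. The initial configuration has the code $e\,a\,b_0\cdots b_k$, where the constant $e$ accounts for the initial state and for the counter holding $P$.

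\subparagraph{The formula.}
Put $n_0=0$ and define the linear polynomials
\[
 \mu(y)=3Py+1,\qquad \lambda_i(y)=P(y+3n_i)+1\quad(0\leq i\leq k).
\]
Their values are $1$ modulo $P$, and thus nonzero and coprime to $P$. For $T\subseteq S$ we use these abbreviations:
\begin{align*}
 \Div(y)&:\quad (y\mid x)\land(5\mid y+4),\\
 \Part_T(y)&:\quad \Div(y)\land\bigwedge_{p\in T}(py\nmid x)\land\bigwedge_{p\in S\setminus T}(p\nmid y),\\
 \Mark(y)&:\quad \Div(y)\land(\tau y\nmid x)\land(\mu(y)\mid x+1).
\end{align*}
The formula $\varphi(\vec n,x,y)$ is the conjunction of $0\nmid x$, which says that $x\neq0$, and the following implications:
\begin{align}
 \Part_{\{\alpha\}}(y)&\rightarrow(\mu(n_i)\mid y-1) &&(1\leq i\leq k),\label{f:bound}\\
 \Part_{\{\beta_i\}}(y)&\rightarrow(\lambda_i(y)\mid x+1)\land(3\lambda_i(y)\nmid x+1)&&(0\leq i\leq k),\label{f:input}\\
 \Part_{\{\tau,\alpha,\beta_0,\dots,\beta_k\}}(y)&\rightarrow\Mark(ey).\label{f:start}
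\end{align}
For each instruction of the first kind, it also contains
\begin{equation}\label{f:inc}
 \Mark(\sigma_qy)\rightarrow\Mark(\sigma_{q'}\pi_cy),
\end{equation}
and for each instruction of the second kind it contains
\begin{equation}\label{f:dec}
 \Mark(\sigma_q\pi_cy)\rightarrow\Mark(\sigma_{q'}y),\qquad
 \bigl(\Mark(\sigma_qy)\land\pi_c\nmid y\bigr)\rightarrow\Mark(\sigma_{q''}y).
\end{equation}
Variables are multiplied only by constants, so $\varphi$ is pure.

For $x\neq0$ write $x_T=\prod_{p\in T}p^{v_p(x)}$. The next lemma shows that $y$ can always take the value $x_T$ in the premises above, and that a suitable $x$ admits no unintended values.

\begin{lemma}\label{lem:parts}
For every $x\neq0$, the number $x_T$ satisfies $\Part_T$. Suppose further that $x=Uw$, where $U$ is a product of powers of primes in $S$ and $w\equiv2\pmod5$ is prime. Then $\Div(y)$ holds exactly for the positive divisors $y$ of $U$, and $x_T$ is the only integer satisfying $\Part_T$.
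\end{lemma}

\begin{proof}
If $y\mid x$, then $py\nmid x$ is equivalent to $v_p(y)=v_p(x)$. All primes in $S$ are $1$ modulo $5$, so the first claim follows. The divisors of $Uw$ are $u,-u,uw,-uw$ for positive $u\mid U$. Their residues modulo $5$ are $1,4,2,3$, respectively, which proves the claim about $\Div$. Lastly, $\Part_T(y)$ prescribes $v_p(y)$ for every $p\in S$.
\end{proof}

\subsection{From a witness to a halting run}

\begin{proof}[Proof of Proposition~\ref{prop:formula}, part 1]
Suppose that $\varphi(\vec n,x,y)$ holds for all $y>0$. Then $x\neq0$. Put $a=x_{\{\alpha\}}$, $b_i=x_{\{\beta_i\}}$ and $t=x_{\{\tau\}}$. Run $\M$ on $P$ and the exponents of $a,b_0,\dots,b_k$.

By Lemma~\ref{lem:parts}, we can apply \eqref{f:start} to $y=t\,a\,b_0\cdots b_k$. This gives $\Mark(tm)$ for the code $m$ of the initial configuration. By \eqref{f:inc}, \eqref{f:dec} and induction, $\Mark(tm)$ holds for the code $m$ of every configuration of the run. All these codes divide $x$, so the run has finitely many distinct configurations. Hence $\M$ halts, and \eqref{eq:H} holds for some $\vec n'\in R$.

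It remains to show that $\vec n=\vec n'$. By \eqref{f:bound} we have $\mu(n_i)\mid a-1$. As $a>1$, this gives $|n_i|\leq|\mu(n_i)|<a$. By \eqref{f:input} we have $x+1\neq0$ and $v_3(\lambda_i(b_i))=v_3(x+1)$ for $0\leq i\leq k$. Taking $i=0$ shows that this common value is $j$. So $3^j$ divides
\[
 \lambda_i(b_i)-\lambda_0(b_0)=P(b_i+3n_i-b_0).
\]
Since $3\nmid P$, comparison with \eqref{eq:H} yields $3n_i\equiv3n'_i\pmod{3^j}$. But $|3n_i-3n'_i|<6a<3^j$, and thus $n_i=n'_i$.
\end{proof}

\subsection{From a halting run to a witness}

\begin{proof}[Proof of Proposition~\ref{prop:formula}, part 2]
Let $\vec n\in R$.

\emph{Choosing the input.} The prime $\alpha$ is coprime to each $\mu(n_i)$. So there is a power $a>1$ of $\alpha$ with $\mu(n_i)\mid a-1$ for all $i$, and then $|n_i|<a$. Choose $j$ with $3^j>6a$. For $0\leq i\leq k$, the congruence
\[
 \lambda_i(b)\equiv3^j\pmod{3^{j+1}}
\]
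has a solution $b$. It satisfies $b\equiv1\pmod 3$, because $P\equiv2\pmod3$. Hence some power $b_i$ of $\beta_i$ is a solution. Now $v_3(\lambda_i(b_i))=j$ for all $i$, and \eqref{eq:H} holds with $\vec n'=\vec n$.

The machine therefore halts on this input. Let $K$ be the set of codes of the configurations of its run, and let $U_0=\lcm K$. Then $\tau\nmid U_0$. The largest powers of $\alpha$ and $\beta_i$ that divide $U_0$ are $a$ and $b_i$, since the corresponding counters are never incremented.

\emph{Choosing the marks.} Let $Z_0=\lcm\{|\lambda_i(b_i)|:0\leq i\leq k\}$. Choose a power $t$ of $\tau$ with $t>Z_0U_0^{|K|}$, and put
\[
 Z=\lcm\bigl(\{Z_0\}\cup\{\mu(tm):m\in K\}\bigr).
\]
No value of $\mu$ is divisible by $3$, so $v_3(Z)=j$. We claim that, for every positive divisor $m'$ of $U_0$,
\begin{equation}\label{eq:marks}
 \mu(tm')\mid Z\iff m'\in K .
\end{equation}
One direction is immediate. For the other, let $m'\notin K$. For $m\in K$ we have $m'\mu(tm)-m\mu(tm')=m'-m\neq0$, so $\gcd(\mu(tm),\mu(tm'))\leq U_0$. Consequently
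\[
 \gcd(\mu(tm'),Z)\leq Z_0U_0^{|K|}<t<\mu(tm'),
\]
which proves the claim.

\emph{Choosing $x$.} Let $Z'=3Z\prod_m\mu(tm)$, where $m$ ranges over the positive divisors of $U_0$. This number is coprime to $P$, and in particular to $2$, to $5$ and to $U=tU_0$. By the Chinese remainder theorem there is $\xi$ such that, for each prime $p\mid Z'$,
\[
 \xi\equiv\begin{cases}Z-1&\text{if }p\mid Z,\\ 1&\text{if }p\nmid Z,\end{cases}\pmod{p^{v_p(Z')}}.
\]
Then $\gcd(\xi,Z')=1$ and $\gcd(\xi+1,Z')=Z$. By Dirichlet's theorem there is a prime $w$ with $w\equiv2\pmod5$ and $Uw\equiv\xi\pmod{Z'}$. Put $x=Uw$. A divisor of $Z'$ now divides $x+1$ if and only if it divides $Z$.

\emph{Checking the formula.} By Lemma~\ref{lem:parts} and \eqref{eq:marks}, for all $y\in\Z$,
\[
 \Mark(y)\iff y=tm\text{ for some }m\in K.
\]
The premise of \eqref{f:bound} holds only for $y=a$, where the conclusion holds by the choice of $a$. The premise of \eqref{f:input} holds only for $y=b_i$. Its conclusion holds because $\lambda_i(b_i)$ divides $Z$, whereas $3\lambda_i(b_i)$ divides $Z'$ but not $Z$. The premise of \eqref{f:start} holds only for $y=t\,a\,b_0\cdots b_k$, and then $ey$ is $t$ times the initial code. Finally, suppose that a premise in \eqref{f:inc} or \eqref{f:dec} holds. It then describes a configuration of the run in state $q$ to which that branch of the instruction applies. The conclusion says that the next configuration is marked, which is true.
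\end{proof}

\section{The Bozga--Iosif--Lechner Fragment}\label{sec:bil}

A \emph{BIL sentence}~\cite{pr} has the form
\[
 \forall\vec x\in\N^n\;\exists\vec y\in\N^m\;\bigvee_{i\in I}\Bigl(\varphi_i(\vec x)\land\bigwedge_{j\in J_i}\bigl(f_j(\vec x)>0\land f_j(\vec x)\mid g_j(\vec x,\vec y)\bigr)\Bigr),
\]
where the $\varphi_i$ are Boolean combinations of linear inequalities. Dropping the universal quantifiers gives a \emph{BIL formula}. A \emph{counterexample} is a value of $\vec x$ that falsifies this formula.

\begin{theorem}\label{thm:bil}
Every false BIL sentence has a counterexample whose bitsize is polynomial in the size of the sentence. The set of true BIL sentences is \cc{coNP}-complete.
\end{theorem}

The earlier algorithm eliminates the variables $\vec y$ one by one, which may square the size of the formula each time, and then calls a procedure for existential PAD. We avoid both steps. An unsolvable system of divisibilities has a short certificate, namely a single negated divisibility. Conjunctions of such certificates have small solutions.

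\begin{lemma}\label{lem:cert}
Let $G\in\Z^{J\times m}$, $\vec h\in\Z^J$ and $f_1,\dots,f_J\in\N_{>0}$. The system $\bigwedge_{j=1}^J f_j\mid(G\vec y)_j+h_j$ has no solution $\vec y\in\Z^m$ if and only if some row vector $\vec a\in\Z^J$ satisfies
\begin{equation}\label{eq:cert}
 \gcd\bigl((\vec aG)_1,\dots,(\vec aG)_m,\,a_1f_1,\dots,a_Jf_J\bigr)\nmid\vec a\vec h .
\end{equation}
In that case the bitsize of $\vec a$ can be taken polynomial in that of $G$ and in $J$, independently of $\vec h$ and the $f_j$.
\end{lemma}

\begin{lemma}\label{lem:small}
Let $F_1,\dots,F_s$ be finite sets of linear polynomials in $r$ variables $\vec z$, and let $\ell_1,\dots,\ell_s$ be further such polynomials. If the system
\[
 \bigwedge_{i=1}^s\gcd\{f(\vec z):f\in F_i\}\nmid\ell_i(\vec z)
\]
has a solution in $\Z^r$, then it has one in $\N^r$ of polynomial bitsize.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bil}]
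Hardness already holds without divisibilities, since BIL then expresses the validity of quantifier-free Presburger formulas over $\N$.

When the $f_j(\vec x)$ of a disjunct are positive, we can add their product to any coordinate of a solution $\vec y$. So we may let $\vec y$ range over $\Z^m$. For given $\vec x$, each disjunct thus reduces to a system of linear Diophantine equations, which can be solved in polynomial time~\cite[Chapter~5]{schrijver}. It therefore suffices to bound the size of a counterexample.

Let $\vec x^*$ be a counterexample. Let $C$ be the set of points of $\N^n$ that agree with $\vec x^*$ on all inequalities of the sentence, including the $f_j(\vec x)>0$. It is the set of integer solutions of a system of inequalities of polynomial size. By the standard decomposition of such sets (\cite{vzgs}; see also~\cite[Section~17.1]{schrijver}), there are $r\leq n$, $\vec u\in\Z^n$ and $E\in\Z^{n\times r}$, of polynomial bitsize, with
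\[
 \vec x^*\in\{\vec u+E\vec z:\vec z\in\N^r\}\subseteq C.
\]
Consider a disjunct whose conditions $\varphi_i$ and $f_j>0$ hold on $C$. Its divisibilities have no solution at $\vec x^*$. The matrix $G$ of coefficients of $\vec y$ does not depend on $\vec x$, so Lemma~\ref{lem:cert} gives a vector $\vec a$ of polynomial bitsize. Fix $\vec a$ and substitute $\vec x=\vec u+E\vec z$ in \eqref{eq:cert}. This gives a constraint on $\vec z$ of the form in Lemma~\ref{lem:small}.

The constraints from all these disjuncts have a common solution, which corresponds to $\vec x^*$. Hence they have a solution $\vec z\in\N^r$ of polynomial bitsize. At the point $\vec u+E\vec z$, these disjuncts fail by Lemma~\ref{lem:cert}. The others fail because the point lies in $C$.
\end{proof}

\subsection{Certificates of unsolvability}

The first lemma is a form of the integer Farkas lemma~\cite[Chapter~4]{schrijver}. What we need in addition is that the size of the certificate does not depend on the moduli. Call a rational number \emph{$p$-integral} if its $p$-adic valuation is non-negative.

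\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Let $A=(G\;\;\mathrm{diag}(f_1,\dots,f_J))$, and let $L$ be the lattice generated by its columns. The system is solvable if and only if $\vec h\in L$. The gcd in \eqref{eq:cert} is that of the entries of $\vec aA$, so \eqref{eq:cert} implies $\vec h\notin L$.

Conversely, let $\vec h\notin L$. Let $p$ be a prime dividing the order of $\vec h$ in the finite group $\Z^J/L$. Among the nonsingular $J\times J$ submatrices $B$ of $A$, choose one that minimizes $v_p(\det B)$. By Cramer's rule, $B^{-1}A$ is $p$-integral. The vector $B^{-1}\vec h$ is not, as otherwise $d\vec h\in L$ for some $d$ coprime to $p$. So $B^{-1}$ has a row $\vec b$ such that $v_p(\vec b\vec h)$ is smaller than the valuation of every entry of $\vec bA$. Every nonzero rational multiple of $\vec b$ has the same property.

The row $\vec b$ annihilates $J-1$ linearly independent columns of $A$. Each of them is a nonzero multiple of a column of $(G\;\;I_J)$. Thus $\vec b$ is proportional to a vector $\vec a$ whose entries are, up to sign, minors of order $J-1$ of $(G\;\;I_J)$. This vector satisfies \eqref{eq:cert}, and Hadamard's inequality bounds its size.
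\end{proof}

\subsection{Small solutions}

We solve the constraints one prime at a time, as in Lipshitz's procedure~\cite{lipshitz78} and its refinement for gcd constraints~\cite{dhmp}. Bounds for general linear constraints over the $p$-adic numbers are given in~\cite{ghw}. The direct argument below suffices for our case.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
The $i$th constraint holds if and only if there is a prime $p$ with
\begin{equation}\label{eq:val}
 v_p(\ell_i(\vec z))<v_p(f(\vec z))\quad\text{for all }f\in F_i.
\end{equation}
Fix a solution $\vec z^*$ and such a prime $p_i$ for each $i$. Let $\mathcal L$ consist of all polynomials of the system and the constant $1$. Put $N=|\mathcal L|$. Let $H\geq2$ bound the absolute values of all minors of the $N\times(r+1)$ coefficient matrix of $\mathcal L$. We can take $H$ of polynomial bitsize. We will find congruences with small, pairwise coprime moduli that imply all the constraints.

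\emph{Large primes.} Modulo any prime $p>H$, each subset of $\mathcal L$ has the same rank as over $\Q$. Suppose that $p_i>H$. The polynomials of $F_i$ vanish at $\vec z^*$ modulo $p_i$. So $1$ is not in their span modulo $p_i$, nor over $\Q$. The polynomial $\ell_i$ is not in their rational span either. Otherwise Cramer's rule would express it with $p_i$-integral coefficients, contrary to \eqref{eq:val}.

Hence, modulo \emph{any} prime $p>H$, neither $1$ nor $\ell_i$ is in the span of $F_i$. The common zeros of $F_i$ modulo $p$ then form a nonempty affine space on which $\ell_i$ does not vanish identically. So one residue class of $\vec z$ modulo $p$ ensures \eqref{eq:val}. By Bertrand's postulate we can give each such $i$ its own prime in $(H,2^sH]$.

\emph{Small primes.} Let $p\leq H$ be one of the $p_i$, and put $D=\lfloor\log_pH\rfloor$. Every nonzero minor has valuation at most $D$. Consider the $p$-integral vectors $\vec z$ that satisfy \eqref{eq:val} for all $i$ with $p_i=p$. Choose one that minimizes the sum of the finite values among the $v_p(f(\vec z))$, $f\in\mathcal L$. We claim that consecutive finite values differ by at most $2D+1$.

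Suppose instead that $e<e'$ are consecutive finite values with $e'>e+2D+1$. Call $f\in\mathcal L$ \emph{high} if $v_p(f(\vec z))\geq e'$. Write $\bar f$ for $f$ without its constant term. Choose high $f_1,\dots,f_d$ such that $\bar f_1,\dots,\bar f_d$ is a basis of the span of $\{\bar f: f\text{ high}\}$. Let $\Delta$ be a nonzero minor of order $d$ of this basis, with $\Delta=1$ if $d=0$. By Cramer's rule there is $\vec\delta\in\Q^r$ with $\bar f_j(\vec\delta)=f_j(\vec z)$ for all $j\leq d$, whose entries have valuation at least $e'-D$.

Let $f$ be high. Subtracting a suitable combination of $f_1,\dots,f_d$ from $f$ leaves a constant $\pm\Delta'/\Delta$, where $\Delta'$ is a minor of order $d+1$ or zero. This constant equals $f(\vec z-\vec\delta)$, so its valuation is at least $e'-D>D$. It must therefore be zero. Now put
\[
 \vec z'=\vec z-\vec\delta+\vec\delta/p .
\]
Then $f(\vec z')=f(\vec z)/p$ for every high $f$. The entries of $\vec z'-\vec z$ have valuation at least $e'-D-1>e$. So $\vec z'$ is $p$-integral, and the polynomials that are not high keep their valuations. Since $e'-1>e$, all inequalities \eqref{eq:val} are preserved. This contradicts minimality and proves the claim.

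The value $0$ occurs because $1\in\mathcal L$. Hence all finite values are below $N(2D+1)$. Every integer vector congruent to $\vec z$ modulo $p^{N(2D+1)}$ therefore satisfies the constraints with $p_i=p$. This modulus is at most $H^{3N}$.

We have obtained at most $s$ pairwise coprime moduli, each of polynomial bitsize. The Chinese remainder theorem gives the required solution.
\end{proof}

\section{One-Counter Automata with Parameters}\label{sec:oca}

We use the model of~\cite{pr}. A \emph{succinct one-counter automaton with parameters} (SOCAP) is a finite directed graph with an initial state and a finite set $X$ of parameters. Each transition carries a constant update $+a$ with $a\in\Z$ in binary, a parametric update $\pm x$, or one of the tests ${=}0$, ${=}x$ and ${\geq}x$, where $x\in X$. Given a \emph{valuation} $V\colon X\to\N$, a \emph{$V$-run} is a sequence of configurations, that is, pairs of a state and a counter value. It starts in the initial state with value $0$, passes all its tests, and keeps the counter non-negative. The automaton is \emph{flat} if no state lies on two simple cycles.

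\subparagraph{Synthesis problems.}
The \emph{synthesis problem} asks for a valuation $V$ under which every infinite run satisfies a given condition. For a set $F$ of states, the \emph{reachability}, \emph{safety}, \emph{B\"uchi} and \emph{coB\"uchi} conditions require that $F$ is visited at least once, never, infinitely often and finitely often, respectively. An \emph{LTL} condition is a formula of linear temporal logic over a labelling of the states. In the example of the introduction, one parameter is instead an input, and so it is quantified universally.

\begin{corollary}\label{cor:input}
Given a flat SOCAP with two parameters $x,y$ and a set $F$ of states, it is undecidable whether there is a value of $x$ such that, for every value of $y$, all infinite runs avoid $F$.
\end{corollary}

\begin{proof}
Let $f$ and $g$ be linear polynomials in the parameters with non-negative coefficients, and let $f$ have a positive constant term. A sequence of updates can add or subtract either of them. Consider two flat gadgets, entered and left with counter value $0$.
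\begin{itemize}
\item Add $g$, subtract $f$ any number of times, and test for zero. This is possible if and only if $f\mid g$.
\item Add $g$ and decrement $d\geq1$ times. Add $f$, subtract $g+1$, add $g+1$ and subtract $f$; these four operations succeed exactly when $d<f$. Then subtract $f$ any number of times and test for zero. All this is possible if and only if $f\nmid g$.
\end{itemize}
Let $\varphi$ be the formula of Section~\ref{sec:pad} for an undecidable r.e.\ set $R\subseteq\N$, and let $n\in\N$. Delete the true conjunct $0\nmid x+1$ from $\varphi(n,x+1,y+1)$. All remaining atoms have the form just described. Put the negation of this formula in disjunctive normal form. The automaton chooses a disjunct, traverses the gadgets of its literals, and enters a state $\mathit{bad}$ with a $+0$ loop. With $F=\{\mathit{bad}\}$, the instance is positive if and only if $n\in R$.
\end{proof}

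\begin{remark}
Section~4 of~\cite{pr} asserts that, for every SOCAP, a BIL formula defines the valuations under which some run visits $F$ infinitely often. Theorem~\ref{thm:bil} refutes this. By the second gadget, a BIL formula would define $u+1\nmid v$. The false sentence
\[
 \forall x_0\cdots\forall x_m\bigvee_{i<m}\bigl((x_i+1\nmid x_{i+1}+1)\lor(x_i+2\nmid x_{i+1}+1)\bigr)
\]
over $\N$ could then be written in BIL with size polynomial in $m$ and with the same counterexamples. But these satisfy $x_{i+1}+1\geq(x_i+1)(x_i+2)$, so $x_m$ has exponentially many bits. We therefore derive no bound for synthesis with parametric updates from Theorem~\ref{thm:bil}.
\end{remark}

\section{One-Counter Automata with Parametric Tests}\label{sec:tests}

From now on, automata have no parametric updates. Their updates are \emph{unary} if they lie in $\{-1,0,1\}$, as in~\cite{pr}, and \emph{binary} in general.

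\begin{theorem}\label{thm:tests}
For automata without parametric updates, the following hold.
\begin{enumerate}
\item Safety, B\"uchi and coB\"uchi synthesis are \cc{NP}-complete with unary updates and $\cc{NP}^{\cc{NP}}$-complete with binary updates.
\item LTL synthesis is \cc{NEXP}-complete in both cases.
\item Reachability synthesis is \cc{NL}-complete with unary updates and \cc{coNP}-complete with binary updates.
\end{enumerate}
\end{theorem}

The algorithms in~\cite{pr} use alternating two-way automata, following Bollig, Quaas and Sangnier~\cite{bqs}. We instead bound the valuation by a pumping argument, and then guess and check it. Call a run \emph{accepting} if it visits $F$ infinitely often. Without parameters, reachability and the existence of an accepting run are in \cc{NL} for unary updates~\cite{dg} and in \cc{NP} for binary updates~\cite{hkow,ghow}.

\begin{lemma}\label{lem:valuation}
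If some valuation admits no accepting run, then some valuation of polynomial bitsize admits none.
\end{lemma}

\begin{lemma}\label{lem:check}
Given a valuation in binary, the existence of an accepting run is decidable in \cc{P} for unary updates and in \cc{NP} for binary updates.
\end{lemma}

We prove the theorem from these lemmas. Their proofs, and the lower bounds of items 1 and 2, follow in the subsections.

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Take the product of the automaton with a B\"uchi automaton for the violations of the condition. Synthesis then asks for a valuation that admits no accepting run. In item 1 the product has linear size, so the two lemmas give the upper bounds. For LTL the product has exponential size, and this remains so after each binary update is expanded into unit steps. The \cc{NP} algorithm then runs in nondeterministic exponential time.

For item 3, we may assume that the initial state is not in $F$. Delete the states of $F$ and all parametric tests. If the remaining automaton has an infinite run, no valuation is a solution. Otherwise, by K\"onig's lemma, its counter is bounded. Every valuation whose values exceed this bound is then a solution, since no parametric test can be passed before $F$ is reached. So the problem is equivalent to its parameter-free case. This gives the upper bounds. That case is \cc{NL}-hard by reachability in acyclic graphs, and \cc{coNP}-hard with binary updates by the subset-sum reduction in~\cite{pr}.
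\end{proof}

\subsection{Bounding the valuation}

\begin{proof}[Proof of Lemma~\ref{lem:valuation}]
Let the automaton have $n$ states, let $W\geq1$ bound the absolute values of its updates, and put $B=4n^2W^2$. The \emph{critical values} of a valuation $V$ are $0$ and the $V(x)$. Let $c<c'$ be consecutive critical values. Let $\Gamma$ be the graph of all updates and all tests ${\geq}x$ with $V(x)\leq c$. Only these transitions can be taken from a counter value strictly between $c$ and $c'$. The \emph{weight} of a walk is the sum of its updates.

Suppose that a state $q$ lies on a closed walk of positive weight in $\Gamma$. Then its strongly connected component has a simple cycle of positive weight. Go from $q$ to this cycle along a simple path, repeat the cycle $2nW$ times, and return along a simple path. This closed walk has positive weight, and all its prefixes have weight in $[-B,B]$. Fix such a walk for each of these states, and do the same for negative weights. Let $M\leq B^{2n}$ be the product of the absolute weights of the chosen walks. It depends only on $\Gamma$. Let $V^+$ be obtained from $V$ by adding $M$ to all values that are at least $c'$.

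We claim that if $c'-c\geq3B$ and $V$ admits an accepting run, then so does $V^+$. Call a configuration \emph{low} if its counter is at most $c+B$, \emph{high} if it is at least $c'-B$, and \emph{middle} otherwise. An \emph{upward crossing} is a segment of the run from a low to a high configuration with only middle ones in between. Define \emph{downward crossings} symmetrically. The run starts low, so crossings alternate, beginning with an upward one.

The middle part of an upward crossing is a walk in $\Gamma$ of weight at least $B-2W>nW$. It thus visits a state $q$ that lies on a positive cycle. At one such visit, insert the positive walk chosen for $q$, repeated until its total weight is $M$. In each downward crossing, insert in the same way a closed walk of weight $-M$. During an insertion the counter stays strictly between $c$ and $c'+M$, so the inserted steps are valid under $V^+$.

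Each original configuration now either keeps its counter value, which is below $c'$, or has its value, which is above $c$, increased by $M$. In both cases all tests have the same outcome under $V^+$ as they had under $V$. The new run is therefore valid and accepting, which proves the claim.

Take a valuation with no accepting run whose values have minimal sum. If two consecutive critical values differed by at least $3B+B^{2n}$, we could shorten this gap by the corresponding $M$. By the claim, there would still be no accepting run. So all values are at most $|X|(3B+B^{2n})$.
\end{proof}

\subsection{Checking a valuation}

\begin{proof}[Proof of Lemma~\ref{lem:check}]
With binary updates, simulate ${\geq}x$ by subtracting and then adding $V(x)$. Simulate ${=}x$ in the same way, with a zero test in between. This gives a parameter-free instance.

Now let the updates be unary. For an interval of counter values, call the configurations at its endpoints \emph{ports}. The \emph{summary} of the interval describes the paths that stay inside it. For each pair of ports, it records whether a nonempty path joins them, and whether some such path visits $F$. For each port, it records whether an accepting infinite path starts there.

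The summary of $[c,c'']$ can be computed in polynomial time from those of $[c,c']$ and $[c',c'']$. Indeed, the counter moves by unit steps, so between consecutive visits to ports a path stays in one of the two intervals. An infinite path either visits ports infinitely often or eventually stays in one interval. All entries of the new summary thus reduce to searches for paths and cycles in a graph on the ports.

Intervals of equal length that lie strictly between the same two consecutive critical values have the same summary, up to translation. Repeated doubling therefore computes the summary of $[0,c]$ in polynomial time, where $c$ is the largest critical value plus one. On $[c,\infty)$, all equality tests fail and all lower-bound tests succeed. The summary of this interval is thus obtained from parameter-free instances. One more composition gives the answer.
\end{proof}

\subsection{Lower bounds}

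For item 1, we build automata with a sink $\mathit{bad}$ that has a $+0$ loop, and ask for a valuation that makes it unreachable. This is safety or coB\"uchi synthesis with $F=\{\mathit{bad}\}$, and B\"uchi synthesis with the complement of this set.

\subparagraph{Unary updates.}
It is \cc{NP}-hard to decide whether a nondeterministic finite automaton over a one-letter alphabet rejects some word~\cite{sm}. Label its transitions with $+1$, and connect each final state to $\mathit{bad}$ by the test ${=}x$. Then $\mathit{bad}$ is unreachable if and only if the word of length $V(x)$ is rejected.

\subparagraph{Binary updates.}
Given positive integers $a_1,\dots,a_k,b_1,\dots,b_l$ and an integer $t$, it is $\cc{NP}^{\cc{NP}}$-hard to decide whether
\[
 \exists\vec u\in\{0,1\}^k\;\forall\vec v\in\{0,1\}^l:\ \textstyle\sum_iu_ia_i+\sum_jv_jb_j\neq t;
\]
see~\cite{bklpr}. We use parameters $x_1,\dots,x_k$ for the partial sums of $\sum_i u_ia_i$, and write $x_0=0$. The automaton can \emph{load} $x_i$ by an incrementing loop followed by an equality test.

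For each $i$, one branch loads $x_{i-1}$, adds an arbitrary $d\in\Z\setminus\{0,a_i\}$, tests ${=}x_i$, and enters $\mathit{bad}$. Loops produce the values $d<0$ and $d>a_i$. The interval $[1,a_i-1]$ is a union of logarithmically many intervals whose lengths are powers of two. Each of these is produced by one constant update followed by optional updates $+1,+2,+4,\dots$. A last branch loads $x_k$, optionally adds each $b_j$, subtracts $t$, tests for zero, and enters $\mathit{bad}$. The valuations that make $\mathit{bad}$ unreachable are exactly the sequences of partial sums of the witnesses $\vec u$.

\subparagraph{LTL.}
We reduce from succinct 3-satisfiability, which is \cc{NEXP}-complete~\cite[Chapter~20]{papadimitriou}. Its input is a circuit that describes a formula with exponentially many variables and clauses. In the spirit of~\cite{ghow}, a number $z\in\N$ represents the assignment in which variable $i$ is true if and only if the $i$th prime divides $z$. Every assignment is represented.

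Consider the following nondeterministic Turing machine, which uses polynomial space. It guesses a clause and computes the three primes of its variables. It then runs a loop that passes once per iteration through a state $\mathit{tick}$, and it keeps the number of ticks modulo these primes. It may leave the loop and accept whenever the number of ticks represents an assignment that falsifies the clause. The formula is satisfiable if and only if some $z\in\N$ is not the number of ticks of any accepting computation.

By the standard encoding~\cite{sc}, an LTL formula $\theta$ of polynomial size holds exactly on the words that list the configurations of an accepting computation, each preceded by a separator, and continue with $\mathit{end}^\omega$. Take the complete directed graph, with loops, on the letters of this encoding, and let the separator be the initial state. Transitions into $\mathit{tick}$ carry $+1$, transitions into $\mathit{end}$ carry ${=}x$, and all others carry $+0$. Some $V$-run satisfies $\theta$ if and only if some accepting computation has $V(x)$ ticks. So synthesis for $\lnot\theta$ is \cc{NEXP}-hard, even with unary updates and one parameter. This completes the proof of Theorem~\ref{thm:tests}.

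\section{Conclusion}

We have classified the quantifier prefixes of PAD. The theorem of Bel'tyukov and Lipshitz covers all the decidable ones, since two alternating quantifiers already define every r.e.\ relation. A decidable fragment with alternation must therefore restrict the quantifier-free part. BIL does so, and it turns out to have the same complexity as universal Presburger arithmetic. We have also matched the upper and lower bounds for synthesis with parametric tests.

Our two-quantifier definitions multiply $y$ by constants and use it as a divisor. It would be interesting to know the shortest undecidable prefixes when addition is replaced by the successor function, as in Robinson's theorem, or when the inner variables may not occur as divisors, as in~\cite{bi,pr}.

\end{document}
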